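\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\def\bR{\mathbb{R}}\def\bH{\mathbb{H}}\def\bC{\mathbb{C}}\def\bK{\mathbb{K}}
\def\bZ{\mathbb{Z}}\def\bN{\mathbb{N}}\def\bQ{\mathbb{Q}}
\def\cA{\mathcal{A}}\def\cR{\mathcal{R}}\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}\def\cU{\mathcal{U}}\def\cF{\mathcal{F}}\def\cM{\mathcal{M}}
\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}
\def\bB{\mathbf{B}}\def\bd{\mathbf{d}}\def\bj{\mathbf{j}}
\def\al{\alpha}\def\ra{\rightarrow}
\newcommand{\GL}{\textup{GL}}
\newcommand{\Fl}{\textup{Fl}}
\newcommand{\sgn}{\textup{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

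\title{Reducibility loci of induced representations of $\GL(n,\bR)$ and $\GL(n,\bH)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a parabolically induced product of irreducible representations of real or quaternionic general linear groups is irreducible if and only if the product of every two factors is irreducible. For this we identify the irreducible representations of these groups with dual canonical basis vectors of type $D$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Induced representations.}
Let
$$G_n=\GL(n,\bK),\qquad \bK=\bR\text{ or }\bH.$$
A representation of $G_n$ will mean a Harish-Chandra module of finite length. Representations $\pi_i$ of $G_{n_i}$, with $1\le i\le k$ and $k\ge 2$, give by normalized parabolic induction a representation
$$\pi_1\times\ldots\times\pi_k$$
of $G_{n_1+\ldots+n_k}$. We consider the question of whether its irreducibility can be tested on pairs of factors. The answer is yes, with no restriction on the factors:

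\begin{theorem}\label{thmA}
Let $\bK=\bR$ or $\bH$, and let $\pi_i$ be an irreducible representation of $\GL(n_i,\bK)$ for $1\le i\le k$. Then $\pi_1\times\ldots\times\pi_k$ is irreducible if and only if $\pi_i\times\pi_j$ is irreducible for all $i<j$.
\end{theorem}

In particular, if $\pi\times\pi$ is irreducible then so are all the powers of $\pi$.

The case of essentially square-integrable factors goes back to Speh and Vogan \cite{SV}. For general linear groups over a $p$-adic field, the statement is a consequence of Hernandez's theorem on quantum affine algebras \cite{H} and of Schur-Weyl duality \cite{CP}. Chan and Wong \cite{CW} constructed functors that transfer such questions from $\GL(n,\bC)$ to the $p$-adic case; for $\GL(n,\bR)$ there are related functors of Ciubotaru and Trapa \cite{CT}. As far as we know, the question was open for arbitrary factors over $\bR$ and over $\bH$.

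Let $\nu$ be the absolute value of the reduced norm on $G_n$. The {\it reducibility locus} of $\pi_1,\ldots,\pi_k$ is
$$Z(\pi_1,\ldots,\pi_k)=\{(s_1,\ldots,s_k)\in\bC^k\mid \pi_1\nu^{s_1}\times\ldots\times\pi_k\nu^{s_k}\text{ is reducible}\}.$$

\begin{theorem}\label{thmB}
Let $\pi_1,\ldots,\pi_k$ be as in Theorem \ref{thmA}. There are subsets $Z_{ij}\subset\bC$ such that:
\begin{enumerate}[(i)]
\item $Z(\pi_1,\ldots,\pi_k)$ is the union of the hyperplanes $s_i-s_j=b$ with $i<j$ and $b\in Z_{ij}$.
\item Each $Z_{ij}$ is the union of a finite set and of finitely many progressions of the form $b+2\bN$ or $b-2\bN$.
\end{enumerate}
Thus the reducibility locus is a closed analytic set with no component of codimension $>1$.
\end{theorem}

\subsection{Dual canonical bases.}
Let $\Gamma$ be a simply laced Dynkin diagram, and let $\fn$ be the positive part of the corresponding complex Lie algebra. We write $\cA_\Gamma$ for the graded dual of the Kostant $\bZ$-form of $U(\fn)$. It is a commutative ring, with product dual to the coproduct of $U(\fn)$. Lusztig's canonical basis \cite{Lu} specializes at $q=1$ to a basis of the Kostant form. The dual basis
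$$\bB_\Gamma^*\subset\cA_\Gamma$$
is the {\it dual canonical basis}. Hernandez's theorem, together with a result of Hernandez and Leclerc \cite{HL}, shows that membership of a product in $\bB^*_\Gamma$ can be tested on pairs, see Proposition \ref{propPairs}. Our task is to place the representations of $G_n$ inside such a basis.

\subsection{The comparison.}\label{subComp}
Let $\cR$ be the direct sum over $n\ge 0$ of the Grothendieck groups of representations of $G_n$. It is a commutative ring under $\times$. By a {\it string} we mean a set
$$I=\{a_1,\ldots,a_m\}\subset\bC\quad\text{with } m\ge 4\text{ and } a_i-a_{i+1}\in\bZ_{>0}.$$
Let $\cR_I\subset\cR$ be the subring spanned by the irreducible representations whose infinitesimal character has all its coordinates in $I$. Repeated coordinates are allowed.

The ring $\cR_I$ is a polynomial ring over $\bZ$, see \ref{subNot}. For $\bK=\bH$ its generators are the essentially square-integrable representations $\delta_{ij}$ with infinitesimal character $(a_i,a_j)$, where $i<j$. For $\bK=\bR$ one has in addition the characters
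$$\chi_i^{\pm}=\nu^{a_i}\sgn^{\epsilon}\quad\text{with } (-1)^{\epsilon+a_i-c}=\pm1,$$
where $c$ is a fixed element of $a_1+\bZ$.

\begin{theorem}\label{thmC}
Let $I$ be a string with $m$ elements. Let $\Gamma$ be of type $D_{m+1}$ if $\bK=\bR$, and of type $D_m$ if $\bK=\bH$. There is an injective ring homomorphism $\Psi_I:\cR_I\ra\cA_\Gamma$ such that:
\begin{enumerate}[(i)]
\item The class of every irreducible representation is mapped into $\bB_\Gamma^*$.
\item The images of the generators $\delta_{ij}$ and $\chi_i^\pm$ depend only on $m$, on the indices, and on the sign.
\end{enumerate}
\end{theorem}

The $p$-adic counterpart, with $\Gamma$ of type $A$, is well known, see \cite{A, LNT}. A geometric relation between quivers of type $D$ and the symmetric varieties $\GL_{p+q}/(\GL_p\times\GL_q)$ was established by Kinser and Rajchgot \cite{KR}. For $\bK=\bR$ we combine an elementary form of this relation with the multiplicity formula of Adams, Barbasch and Vogan \cite{ABV}. For $\bK=\bH$ we compare two actions of a Hecke algebra. This method was used in type $A$ by Frenkel, Khovanov and Kirillov \cite{FKK} and by Brundan \cite{Br}.

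\subsection{}
Section \ref{secGr} recalls the Langlands classification and separates the cosets of $\bZ$ in $\bC$. In Section \ref{secPr} we deduce Theorems \ref{thmA} and \ref{thmB} from Theorem \ref{thmC}. The latter is proved for $\bR$ in Section \ref{secR}, and for $\bH$ in Section \ref{secH}.

\section{The Grothendieck ring}\label{secGr}

The material of this section is standard. Its purpose is to reduce irreducibility questions to the rings $\cR_I$.

\subsection{Notation}\label{subNot}
We refer to \cite{Kn, BR} for the following facts. For $a,b\in\bC$ with $a-b\in\bZ_{>0}$, there is a unique essentially square-integrable irreducible representation $\delta(a,b)$ of $\GL(2,\bR)$, respectively of $\GL(1,\bH)$, with infinitesimal character $(a,b)$. One has $\delta(a,b)\nu^s=\delta(a+s,b+s)$. Apart from the characters of $\GL(1,\bR)$, there are no other essentially square-integrable irreducible representations of the groups $G_n$. The {\it exponent} of such a representation $\delta$ is the real number $e$ for which $\delta\nu^{-e}$ is unitary.

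Let $\fm=\{\delta_1,\ldots,\delta_l\}$ be a multiset of such representations, listed with non-increasing exponents. Set
$$M(\fm)=\delta_1\times\ldots\times\delta_l,\qquad M'(\fm)=\delta_l\times\ldots\times\delta_1.$$
Up to isomorphism these do not depend on the listing. The standard representation $M(\fm)$ has a unique irreducible quotient $L(\fm)$. It occurs once in $M(\fm)$, and it is also the unique irreducible subrepresentation of $M'(\fm)$. Hence $L(\fm)$ is the image of every non-zero map $M(\fm)\ra M'(\fm)$.

The map $\fm\mapsto L(\fm)$ is a bijection onto the isomorphism classes of irreducible representations of all the $G_n$, and the classes $[M(\fm)]$ form a basis of $\cR$. We call the set of coordinates of the infinitesimal character of an irreducible representation its {\it support}. The support of $L(\fm)$ is the union of the supports of the $\delta_i$. This gives the description of $\cR_I$ in \ref{subComp}.

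\subsection{Separating the cosets}

\begin{lemma}\label{lemSep}
If the supports of $L(\fm_1)$ and $L(\fm_2)$ have disjoint images in $\bC/\bZ$, then $L(\fm_1)\times L(\fm_2)\simeq L(\fm_1+\fm_2)$.
\end{lemma}
\begin{proof}
Let $\delta\in\fm_1$ and $\delta'\in\fm_2$. The generalized principal series $\delta\times\delta'$ has regular infinitesimal character, and all its integral roots are imaginary. By \cite[Theorem 1.1]{SV}, reducibility of such a representation requires a real or a complex integral root. So $\delta\times\delta'$ is irreducible. It is then isomorphic to $\delta'\times\delta$, which has the same class.

Exchanging such pairs of adjacent factors, we get
$$M(\fm_1)\times M(\fm_2)\simeq M(\fm_1+\fm_2),\qquad M'(\fm_1)\times M'(\fm_2)\simeq M'(\fm_1+\fm_2).$$
Since induction is exact, $L(\fm_1)\times L(\fm_2)$ is a quotient of the first representation and a subrepresentation of the second. It is therefore the image of a non-zero map $M(\fm_1+\fm_2)\ra M'(\fm_1+\fm_2)$.
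\end{proof}

For $\pi=L(\fm)$ and $\kappa\in\bC/\bZ$, let $\pi^\kappa=L(\fm^\kappa)$, where $\fm^\kappa$ consists of the members of $\fm$ with support in $\kappa$. For all but finitely many $\kappa$ this is the trivial representation of $G_0$.

\begin{prop}\label{propSep}
Let $\pi_1,\ldots,\pi_k$ be irreducible. Then $\pi_1\times\ldots\times\pi_k$ is irreducible if and only if $\pi_1^\kappa\times\ldots\times\pi_k^\kappa$ is irreducible for every $\kappa\in\bC/\bZ$.
\end{prop}
\begin{proof}
Lemma \ref{lemSep} gives $[\pi_i]=\prod_\kappa[\pi_i^\kappa]$, hence
$$[\pi_1\times\ldots\times\pi_k]=\prod_\kappa[\pi_1^\kappa\times\ldots\times\pi_k^\kappa].$$
The constituents of the factor indexed by $\kappa$ have support in $\kappa$. By the same lemma, the length of the left-hand side is the product of the lengths of the factors.
\end{proof}

\section{Products of dual canonical vectors}\label{secPr}

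Here we state what is needed about quantum affine algebras, and then prove the first two theorems assuming Theorem \ref{thmC}.

\subsection{}
Let $\mathcal C$ be the category of finite-dimensional type one modules over the untwisted quantum affine algebra attached to $\Gamma$, at a parameter that is not a root of unity.

\begin{theorem}[{\cite[Theorem 1.1]{H}}]\label{thmHer}
If $S_1,\ldots,S_k$ are simple objects of $\mathcal C$ and $S_i\otimes S_j$ is simple for all $i<j$, then $S_1\otimes\ldots\otimes S_k$ is simple.
\end{theorem}

The next statement is the specialization at $t=1$ of \cite[Theorem 6.1]{HL}. It uses Nakajima's theorem \cite{N} that the $(q,t)$-characters of simple modules specialize to their $q$-characters.

\begin{theorem}\label{thmHL}
There is a Serre subcategory $\mathcal C'\subset\mathcal C$, closed under tensor products, and an algebra isomorphism $\bC\otimes K_0(\mathcal C')\simeq\bC\otimes\cA_\Gamma$ which maps the classes of the simple objects bijectively onto $\bB_\Gamma^*$.
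\end{theorem}

An object whose class is that of a simple object is itself simple. So the two theorems give:

\begin{prop}\label{propPairs}
If $b_1,\ldots,b_k\in\bB_\Gamma^*$ and $b_ib_j\in\bB_\Gamma^*$ for all $i<j$, then $b_1\cdots b_k\in\bB_\Gamma^*$.
\end{prop}

\subsection{Proof of Theorem \ref{thmA}.}
If some $\pi_i\times\pi_j$ is reducible, then the class of $\pi_1\times\ldots\times\pi_k$ is a sum of the classes of two non-zero representations, because $\cR$ is commutative. So the full product is reducible.

Assume now that all $\pi_i\times\pi_j$ with $i<j$ are irreducible. By Proposition \ref{propSep}, applied to the pairs and to the full product, we may assume that all supports lie in one coset of $\bZ$. Then they lie in a string $I$. Let $\pi$ be a representation of length $l$ with $[\pi]\in\cR_I$. By Theorem \ref{thmC}, $\Psi_I[\pi]$ is a sum of $l$ elements of $\bB^*_\Gamma$. Hence
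\begin{equation}\label{eqCrit}
\pi\text{ is irreducible}\iff\Psi_I[\pi]\in\bB_\Gamma^*.
\end{equation}
The claim follows from Proposition \ref{propPairs} with $b_i=\Psi_I[\pi_i]$. $\hfill\Box$

\subsection{Proof of Theorem \ref{thmB}.}
Let $Z_{ij}$ be the set of $s\in\bC$ such that $\pi_i\nu^s\times\pi_j$ is reducible. Twisting by a power of $\nu$ preserves irreducibility, so (i) follows from Theorem \ref{thmA}.

For (ii), write $\pi=\pi_i$ and $\sigma=\pi_j$. By Lemma \ref{lemSep}, $Z_{ij}$ is contained in finitely many cosets of $\bZ$. It is thus enough to show that
$$s\in Z_{ij}\iff s+2\in Z_{ij}\qquad\text{for }|\textup{Re}\,s|\gg0.$$
Exchanging $\pi$ and $\sigma$ if necessary, we may assume that every element of the support of $\pi\nu^s$ has larger real part than every element of the support of $\sigma$.

Fix $\kappa\in\bC/\bZ$ and $c\in\kappa$. Let $A$ and $B$ be the supports of $(\pi\nu^s)^\kappa$ and $\sigma^\kappa$. Enlarge $B$ by elements of $\kappa$ with very negative real part, so that $|B|\ge4$. Then $I=A\cup B$ and $I'=(A+2)\cup B$ are strings of the same size, and $A$, respectively $A+2$, occupies the first positions. Twisting by $\nu^2$ is a ring automorphism of $\cR$. It takes each generator of $\cR_I$ supported in $A$ to the generator of $\cR_{I'}$ with the same indices and the same sign. By Theorem \ref{thmC} (ii),
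$$\Psi_I[(\pi\nu^s)^\kappa\times\sigma^\kappa]=\Psi_{I'}[(\pi\nu^{s+2})^\kappa\times\sigma^\kappa].$$
We conclude by (\ref{eqCrit}) and Proposition \ref{propSep}. $\hfill\Box$

\section{The real case}\label{secR}

In this section $\bK=\bR$. We turn Langlands parameters into representations of a quiver of type $D$, and we compare the two resulting formulas in terms of intersection cohomology.

\subsection{}
Let $S$ and $S'$ be orbits of a connected algebraic group on a complex variety. We denote by
$$p(S,S')\in\bN$$
the absolute value of the Euler characteristic of the stalk, at a point of $S$, of the intersection complex of $\overline{S'}$ with constant coefficients. Thus $p(S,S)=1$, and $p(S,S')=0$ unless $S\subset\overline{S'}$.

Let $Q$ be a quiver with underlying Dynkin diagram $\Gamma$. For a dimension vector $\bd=(d_v)$, let $E_\bd$ be the vector space of complex representations of $Q$ on the spaces $\bC^{d_v}$. An isomorphism class $N$ of representations of dimension $\bd$ is the same as an orbit $\cO_N$ of $\prod_v\GL(d_v,\bC)$ on $E_\bd$. The following is the dual form of a result of Lusztig:

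\begin{prop}\label{propLu}
There is a basis $\{e_N^*\}$ of $\cA_\Gamma$ and a labeling $\bB_\Gamma^*=\{b_N^*\}$, both indexed by the isomorphism classes of representations of $Q$, such that
\begin{equation}\label{eqLu}
e_N^*e_{N'}^*=e_{N\oplus N'}^*\qquad\text{and}\qquad e_N^*=\sum_{N'}p(\cO_N,\cO_{N'})\,b_{N'}^*.
\end{equation}
The sum runs over the classes with the same dimension vector as $N$.
\end{prop}
\begin{proof}
The indecomposable representations correspond to the positive roots $\beta$. Let $n_\beta$ be their multiplicities in $N$. At $q=1$, the PBW basis attached in \cite{Lu} to a reduced word adapted to $Q$ consists of the ordered products $e_N=\prod_\beta e_\beta^{n_\beta}/n_\beta!$ of root vectors $e_\beta\in\fn$. The $e_\beta$ are primitive, so the coproduct of $e_N$ is the sum of $e_{N'}\otimes e_{N''}$ over all pairs of classes with $N'\oplus N''\simeq N$. This is the first formula for the dual basis.

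By \cite[\S\S9--10]{Lu}, in particular Corollary 10.7 there, the stalk cohomology of the intersection complex of an orbit closure lies in degrees of one parity, and at $q=1$ the canonical basis is given by $b_{N'}=\sum_Np(\cO_N,\cO_{N'})\,e_N$. Transposing gives the second formula.
\end{proof}

\subsection{Monic representations}
From now on $Q$ is the quiver with vertices $1,\ldots,m-1,+,-$ and arrows
$$1\ra2\ra\ldots\ra(m-1),\qquad (m-1)\ra+,\qquad (m-1)\ra-.$$
It has type $D_{m+1}$.

\begin{definition}
A representation $(V_v)$ of $Q$ is {\it monic} if the maps $V_l\ra V_{l+1}$ for $1\le l\le m-2$, and the map $V_{m-1}\ra V_+\oplus V_-$, are all injective.
\end{definition}

The monic representations form an invariant open subset $E_\bd^\circ\subset E_\bd$. It is non-empty exactly when $d_1\le\ldots\le d_{m-1}\le d_++d_-$, and we assume this. Let $\Fl_\bd$ be the variety of flags
$$F_1\subset\ldots\subset F_{m-1}\subset\bC^{d_+}\oplus\bC^{d_-},\qquad\dim F_l=d_l,$$
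with the action of $K_\bd=\GL(d_+,\bC)\times\GL(d_-,\bC)$. A flag defines a monic representation, whose maps are the inclusions and the two projections.

\begin{lemma}\label{lemFlag}
This construction is a bijection from the $K_\bd$-orbits on $\Fl_\bd$ to the orbits on $E_\bd^\circ$, and it preserves the numbers $p$. Moreover, if $N$ is monic and $p(\cO_N,\cO_{N'})\ne0$, then $N'$ is monic.
\end{lemma}
\begin{proof}
Taking the images of the spaces $\bC^{d_l}$ in $\bC^{d_+}\oplus\bC^{d_-}$ defines a $K_\bd$-equivariant map $E_\bd^\circ\ra\Fl_\bd$. It is a principal bundle under $\prod_{l=1}^{m-1}\GL(d_l,\bC)$. So the orbits on $E_\bd^\circ$ are the inverse images of the $K_\bd$-orbits, and likewise for their closures in $E^\circ_\bd$. Up to a shift, intersection complexes commute with restriction to open sets and with smooth pullback. This proves the first claim.

For the second claim, the closure of $\cO_{N'}$ meets the invariant open set $E_\bd^\circ$. Hence $\cO_{N'}$ is contained in $E_\bd^\circ$.
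\end{proof}

\subsection{Geometric parameters}
Let $W_\bR=\bC^*\sqcup\bj\,\bC^*$ be the Weil group, with $\bj^2=-1$ and $\bj z\bj^{-1}=\bar z$. The local Langlands correspondence \cite{Kn} identifies the multisets $\fm$ of \ref{subNot} with the isomorphism classes of continuous semisimple representations $\phi:W_\bR\ra\GL(V)$ on finite-dimensional complex vector spaces. Sums of multisets correspond to direct sums. We write $M(\phi)$ and $L(\phi)$ accordingly. The irreducible parameters are as follows.
\begin{itemize}
\item For $\nu^a\sgn^\epsilon$, one has $V=\bC$, $\phi(z)=(z\bar z)^a$, and $\phi(\bj)=(-1)^\epsilon$.
\item For $\delta(a,b)$, one has $V=\bC^2$, $\phi(z)=\textup{diag}(z^a\bar z^b,z^b\bar z^a)$, and $\phi(\bj)$ exchanges the two axes.
\end{itemize}

In general write $\phi(z)=z^\lambda\bar z^{\lambda'}$, with $\lambda$ and $\lambda'$ commuting semisimple endomorphisms of $V$. The eigenvalues of $\lambda$ form the infinitesimal character of $L(\phi)$. Let $\Phi_I$ be the set of classes of parameters for which all these eigenvalues lie in the string $I$. For $\phi\in\Phi_I$ set
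$$\theta=\exp\big(\pi\sqrt{-1}\,(\lambda-c)\big)\,\phi(\bj),\qquad F_l=\bigoplus_{i\le l}\ker(\lambda-a_i)\quad(1\le l\le m-1).$$
Then $\theta^2=1$, as one checks on the irreducible parameters.

Fix the conjugacy class of $\lambda$. This amounts to fixing $n=\dim V$ and the numbers $d_l=\dim F_l$. Let $X$ be the variety of all pairs consisting of a linear involution of $\bC^n$ and a flag in $\bC^n$ with dimensions $d_1,\ldots,d_{m-1}$. Let $S_\phi\subset X$ be the $\GL(n,\bC)$-orbit of $(\theta,F_\bullet)$.

The variety $X$ is the space of geometric parameters of \cite[Chapter 6]{ABV} for this infinitesimal character. Indeed, a geometric parameter is a canonical flat $\lambda+\fn(\lambda)$ together with an element $y$ such that $y^2=\exp(2\pi\sqrt{-1}\lambda)$. Here $\fn(\lambda)$ is the sum of the eigenspaces of $\textup{ad}\,\lambda$ with positive integer eigenvalue. In our case $\fn(\lambda)$ is the nilradical of the stabilizer of $F_\bullet$, so the flats correspond to the flags. Also $\exp(2\pi\sqrt{-1}\lambda)$ is a scalar, and $y=\exp(\pi\sqrt{-1}\,c)\,\theta$. The trivial local system on $S_\phi$ parametrizes the representation $L(\phi)$ of the split form. With these identifications, \cite[Proposition 6.17 and Corollary 1.25]{ABV} read as follows.

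\begin{theorem}\label{thmABV}
The map $\phi\mapsto S_\phi$ is a bijection from the classes of parameters with the given infinitesimal character to the orbits on $X$. In $\cR$ one has
$$[M(\phi)]=\sum_\psi p(S_\phi,S_\psi)\,[L(\psi)].$$
\end{theorem}

\subsection{Proof of Theorem \ref{thmC} for $\bR$.}
For $\phi\in\Phi_I$, let $V_\pm$ be the eigenspaces of $\theta$ with eigenvalues $\pm1$. Let $N(\phi)$ be the monic representation of $Q$ defined by the flag $F_\bullet$ in $V_+\oplus V_-$. By construction,
\begin{equation}\label{eqAdd}
N(\phi\oplus\psi)\simeq N(\phi)\oplus N(\psi).
\end{equation}

The connected components of $X$ are indexed by the dimensions $d_\pm$ of the eigenspaces of the involution. Each of them is a homogeneous bundle $\GL(n,\bC)\times^{K_\bd}\Fl_\bd$. Its orbits thus correspond to the $K_\bd$-orbits on $\Fl_\bd$, with the same numbers $p$. By Lemma \ref{lemFlag} and Theorem \ref{thmABV}, the map $\phi\mapsto N(\phi)$ is a bijection from $\Phi_I$ to the isomorphism classes of monic representations, and
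\begin{equation}\label{eqMult}
[M(\phi)]=\sum_\psi p(\cO_{N(\phi)},\cO_{N(\psi)})\,[L(\psi)].
\end{equation}
The sum is over the finitely many $\psi\in\Phi_I$ for which $N(\psi)$ has the same dimension vector as $N(\phi)$.

The classes $[M(\phi)]$ with $\phi\in\Phi_I$ form a basis of $\cR_I$. Define
$$\Psi_I[M(\phi)]=e^*_{N(\phi)}.$$
This map is injective. It is a ring homomorphism by (\ref{eqAdd}) and the first formula in (\ref{eqLu}). By Lemma \ref{lemFlag}, only monic $N'$ contribute to the second formula in (\ref{eqLu}) when $N=N(\phi)$. Comparing with (\ref{eqMult}), we obtain
$$\sum_\psi p(\cO_{N(\phi)},\cO_{N(\psi)})\big(\Psi_I[L(\psi)]-b^*_{N(\psi)}\big)=0$$
for every $\phi$. For a fixed dimension vector, the matrix of this system is unitriangular with respect to the closure order. Hence $\Psi_I[L(\psi)]=b^*_{N(\psi)}$, which proves (i).

For $\chi_i^\pm$ we have $V=V_\pm=\bC$, with $F_l=0$ for $l<i$ and $F_l=V$ for $l\ge i$. For $\delta_{ij}$ both $V_+$ and $V_-$ are lines. In this case $F_l=0$ for $l<i$, the space $F_l$ is one fixed line different from $V_+$ and $V_-$ for $i\le l<j$, and $F_l=V$ for $l\ge j$. These descriptions determine the representations of $Q$ up to isomorphism and do not involve the numbers $a_i$. This proves (ii). $\hfill\Box$

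\begin{rmk}
For $n=2$ and $i<j$, the parameters of $\chi_i^+\times\chi_j^-$, $\chi_i^-\times\chi_j^+$ and $\delta_{ij}$ give the two fixed points and the open orbit of a torus on $\mathbb P^1$. Formula (\ref{eqMult}) is then the familiar fact that these two principal series have length two and contain $\delta_{ij}$.
\end{rmk}

\section{The quaternionic case}\label{secH}

In this section $\bK=\bH$. We first match the two bases at a regular infinitesimal character, and then translate to the walls on both sides.

\subsection{Fixed point free involutions}\label{subKL}
Fix $r\ge1$. It is convenient to index the coordinates of infinitesimal characters of $G_r$ by
$$J=\{m+1,\ldots,m+2r\}.$$
Let $\cF$ be the set of fixed point free involutions of $J$, and let $w_0\in\cF$ be the one that reverses the order. Let $\ell(w)$ be half the number of pairs $i<j$ with $w(i)<w(j)$. For $i,i+1\in J$, write $w^i$ for the conjugate of $w$ by the transposition $(i,i+1)$. Exactly one of the following holds:
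\begin{enumerate}[(a)]
\item $w(i)=i+1$, and then $w^i=w$;
\item $w(i)>w(i+1)$ and $w(i)\ne i+1$, and then $\ell(w^i)=\ell(w)+1$;
\item $w(i)<w(i+1)$, and then $\ell(w^i)=\ell(w)-1$.
\end{enumerate}
Passing from $w$ to $w^i$ exchanges (b) and (c).

Let $\mu=(\mu_j)_{j\in J}$ have coordinates in $c+\bZ$, with $\mu_j-\mu_{j+1}\ge0$. We set $[\delta(a,a)]=0$ and
$$M_w(\mu)=\prod_{j<w(j)}[\delta(\mu_j,\mu_{w(j)})]\in\cR.$$
These classes span the Grothendieck group at the infinitesimal character $\mu$. They are the classes of the distinct standard representations if $\mu$ is regular.

The group $G_r$ has one conjugacy class of Cartan subgroups, and these are connected. For the parameter of $M_w(\mu)$, the Cartan involution acts on the coordinates by $-w$. So the $i$-th simple root is compact imaginary in case (a). It is complex in cases (b) and (c), and its image under the Cartan involution is positive exactly in case (b). The Hecke module of \cite{LV, V2}, with parameter $u=q^{-2}$, is therefore the free $\bZ[q^{\pm1}]$-module $\cM$ with basis $\{\gamma_w\}_{w\in\cF}$ and action
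$$T_i\gamma_w=\begin{cases}u\gamma_w&\text{in case (a)},\\ \gamma_{w^i}&\text{in case (b)},\\ u\gamma_{w^i}+(u-1)\gamma_w&\text{in case (c)}.\end{cases}$$
The Kazhdan-Lusztig-Vogan theorem for $G_r$ states:

\begin{theorem}[{\cite{LV, V2}}]\label{thmKLV}
There is an involution of $\cM$, semilinear with respect to $q\mapsto q^{-1}$, which fixes $\gamma_{w_0}$ and commutes with all $q(T_i+1)$. There are polynomials $P_{w,y}\in\bZ[u]$, with $P_{y,y}=1$ and $\deg P_{w,y}<(\ell(y)-\ell(w))/2$ for $w\ne y$, such that this involution fixes each $q^{\ell(y)}\sum_wP_{w,y}(u)\gamma_w$. If $\mu$ is regular, then the elements
$$L_y(\mu)=\sum_w(-1)^{\ell(y)-\ell(w)}P_{w,y}(1)\,M_w(\mu),\qquad y\in\cF,$$
are the classes of the irreducible representations with infinitesimal character $\mu$.
\end{theorem}

We use the same formula to define $L_y(\mu)$ for singular $\mu$.

\begin{lemma}\label{lemTr}
The class of every irreducible representation of $G_r$ with infinitesimal character $\mu$ equals $L_y(\mu)$ for some $y\in\cF$.
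\end{lemma}
\begin{proof}
Consider the translation functor from a regular dominant $\lambda\in(c+\bZ)^J$ to $\mu$. It takes $M_w(\lambda)$ to $M_w(\mu)$, since coherent continuation commutes with parabolic induction. It takes every irreducible representation to an irreducible one or to zero. For these two facts see \cite[Chapter 7]{V1} and \cite{SV}. So each $L_y(\mu)$ is zero or the class of an irreducible representation. These elements span the Grothendieck group at $\mu$, hence every irreducible class is among them.
\end{proof}

We renormalize by setting
$$m_w=(-q)^{\ell(w)}\gamma_w,\qquad\Theta_i=q+q^{-1}-q(T_i+1).$$
The operators $\Theta_i$ commute with the involution, and
\begin{equation}\label{eqTheta}
\Theta_im_w=\begin{cases}0&\text{in case (a)},\\ m_{w^i}+q^{-1}m_w&\text{in case (b)},\\ m_{w^i}+q\,m_w&\text{in case (c)}.\end{cases}
\end{equation}
The involution fixes the elements
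\begin{equation}\label{eqC}
c_y=\sum_w(-q)^{\ell(y)-\ell(w)}P_{w,y}(q^{-2})\,m_w\ \in\ m_y+\sum_{w\ne y}q\bZ[q]\,m_w.
\end{equation}

\subsection{Quantum shuffles}\label{subSh}
Let $h\ge4$. We realize the root system $D_h$ in the span of an orthonormal basis $\varepsilon_1,\ldots,\varepsilon_h$, with simple roots
$$\al_0=\varepsilon_1+\varepsilon_2,\qquad\al_i=\varepsilon_{i+1}-\varepsilon_i\quad(1\le i<h).$$
The weight $|f|$ of a word $f$ in the letters $0<1<\ldots<h-1$ is the sum of the corresponding simple roots. Words are ordered lexicographically. Their $\bQ(q)$-span has an associative product, with the empty word as unit, defined for words $f,g$ and letters $i,j$ by
\begin{equation}\label{eqSh}
fi*gj=(f*gj)\,i+q^{-(|fi|,\al_j)}(fi*g)\,j.
\end{equation}
The bar involution fixes the words and sends $q$ to $q^{-1}$. For homogeneous elements,
\begin{equation}\label{eqBar}
\overline{f*g}=q^{(|f|,|g|)}\,\bar g*\bar f.
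\end{equation}

Let $\cU$ be the subalgebra generated by the letters. It is a quantization of $\cA_{D_h}$: it has a dual canonical basis $\bB_q^*$, whose $\bZ[q^{\pm1}]$-span is a subring that specializes at $q=1$ to $\cA_{D_h}$ with its basis $\bB^*_{D_h}$. We need the following properties. The first three are due to Leclerc \cite[\S\S3--6 and \S8]{Le}.

\begin{enumerate}[(S1)]
\item Each positive root $\beta$ has a root vector $x_\beta\in\bB_q^*$. Its coefficients lie in $\bN[q^{\pm1}]$, and its largest word $l_\beta$ has coefficient $1$. For $\beta=\varepsilon_a+\varepsilon_b$ with $a<b$, the word $l_\beta$ consists of $0$, followed by $2,3,\ldots,b-1$, followed by $1,2,\ldots,a-1$. The letter $0$ does not occur for the other roots.
\item Order the roots as the words $l_\beta$. The {\it ordered monomials} $x_{\beta_1}*\ldots*x_{\beta_l}$, with $\beta_1\le\ldots\le\beta_l$, form a basis of $\cU$. Their largest words are the concatenations $l_{\beta_l}\cdots l_{\beta_1}$, and these are distinct.
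\item The dual PBW basis consists of the ordered monomials multiplied by certain powers of $q$, the power being $1$ if no root is repeated. For each of its elements $e$, there is a unique bar-invariant element of the form $e$ plus a $q\bZ[q]$-linear combination of the other dual PBW vectors. These elements form $\bB_q^*$, and the transition matrix is unitriangular.
\item If $\beta<\beta'$ are orthogonal, then $x_\beta*x_{\beta'}-x_{\beta'}*x_\beta$ is a linear combination of ordered monomials in the roots strictly between $\beta$ and $\beta'$. This is a case of the Levendorskii-Soibelman relation \cite{LS}.
\item Let $E_i$ delete the last letter of a word if this letter is $i$, and send the other words to zero. If $b\in\bB_q^*$ and $E_i^2b=0$, then $E_ib\in\bB_q^*\cup\{0\}$. This is a case of Kashiwara's property of upper global bases \cite[\S5]{K}.
\end{enumerate}

We write $x_{ab}=x_{ba}$ for the root vector of $\varepsilon_a+\varepsilon_b$, and we set $x_{aa}=0$. By (S1), these roots precede all the others. They are ordered first by the larger index and then by the smaller one.

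\begin{lemma}\label{lemNest}
If $a<b<b'<a'$, then $x_{bb'}$ and $x_{aa'}$ commute.
\end{lemma}
\begin{proof}
The roots between $\varepsilon_b+\varepsilon_{b'}$ and $\varepsilon_a+\varepsilon_{a'}$ are all sums of two basis vectors. For reasons of weight, the only monomials that could appear in (S4) are $x_{ab}*x_{b'a'}$ and $x_{ab'}*x_{ba'}$. In both, the first factor precedes $x_{bb'}$. So neither appears.
\end{proof}

\subsection{}
Let $\cP\subset\cU$ be the subalgebra of elements in which no word begins with a non-zero letter. It contains the $x_{ab}$, because their largest words begin with $0$. Conversely, if the expansion of an element in ordered monomials involves another root, then by (S2) its largest word begins with a non-zero letter. So the ordered monomials in the $x_{ab}$ form a basis of $\cP$. In particular, the weights of $\cP$ have non-negative coordinates.

Let $1\le i<h$. For homogeneous $f\in\cU$ define
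$$F_if=\frac{f*i-q^{(\al_i,|f|)}\,i*f}{q-q^{-1}}.$$
By (\ref{eqSh}), this is the restriction of the operator given on a word $f$ by
$$F_if=\sum_{f=f'f''}[-(\al_i,|f'|)]\;f'if'',\qquad\text{where }[n]=\frac{q^n-q^{-n}}{q-q^{-1}}.$$
The term with empty $f'$ vanishes. From the definitions we get, for homogeneous $f$ and $g$,
\begin{equation}\label{eqLeib}
\begin{gathered}
E_i(f*g)=E_if*g+q^{-(\al_i,|f|)}f*E_ig,\\
F_i(f*g)=f*F_ig+q^{(\al_i,|g|)}F_if*g,\\
(E_iF_i-F_iE_i)f=[-(\al_i,|f|)]\,f.
\end{gathered}
\end{equation}
Hence $E_i$ and $F_i$ preserve $\cU$. By their formulas on words, they also preserve $\cP$ and commute with the bar involution.

\begin{lemma}\label{lemEF}
For $a\ne i,i+1$ we have $E_ix_{a,i+1}=x_{a,i}$ and $F_ix_{a,i}=x_{a,i+1}$. In all other cases $E_ix_{ab}=0$ and $F_ix_{ab}=0$.
\end{lemma}
\begin{proof}
The weights of $\cP$ with coordinate sum $2$ are the $\varepsilon_a+\varepsilon_b$ with $a\ne b$, each of multiplicity one. This gives the vanishing. It also gives $E_ix_{a,i+1}=\rho\,x_{a,i}$ and $F_ix_{a,i}=\rho'x_{a,i+1}$ for some scalars $\rho,\rho'$. The last formula in (\ref{eqLeib}), applied to $x_{a,i}$, shows that $\rho\rho'=1$. Comparing the coefficients of the largest words, (S1) gives $\rho\in\bN[q^{\pm1}]$ and $\rho'\in\bZ[q^{\pm1}]$. So $\rho$ is a power of $q$. It is bar-invariant, hence $\rho=\rho'=1$.
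\end{proof}

Take now $h=m+2r$. For $w\in\cF$, let $X_w$ be the ordered product of the $x_{j,w(j)}$ with $j<w(j)$. The $X_w$ are the dual PBW vectors in $\cP$ of weight $\sum_{j\in J}\varepsilon_j$. Let $\iota:\cM\ra\cP$ be the $\bZ[q^{\pm1}]$-linear map with $\iota(m_w)=X_w$.

\begin{prop}\label{propReg}
We have $\iota(c_y)\in\bB_q^*$ for every $y\in\cF$.
\end{prop}
\begin{proof}
We first show that $F_iE_i\,\iota=\iota\,\Theta_i$ for $i,i+1\in J$. In case (a), $E_i$ kills every factor of $X_w$, so $F_iE_iX_w=0$.

Let $w$ be as in case (b). Put $a=w(i+1)$ and $b=w(i)$, so that $a<b$. We claim that
\begin{equation}\label{eqForm}
X_w=A*x_{a,i+1}*B*x_{b,i}*C,\qquad X_{w^i}=A*x_{a,i}*B*x_{b,i+1}*C,
\end{equation}
where $A,B,C$ are products of the remaining factors. Suppose that $b>i+1$. Then the factor containing $a$ precedes the factor containing $b$ in both monomials. Exchanging $i$ and $i+1$ does not change the position of these two factors relative to the others, since the others involve neither $i$ nor $i+1$. Suppose instead that $b<i$. Then the two factors are adjacent. They appear as $x_{b,i}*x_{a,i+1}$ in $X_w$, and as $x_{a,i}*x_{b,i+1}$ in $X_{w^i}$. The former two commute by Lemma \ref{lemNest}. This proves (\ref{eqForm}).

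The elements $A,B,C$ are killed by $E_i$ and $F_i$, and their weights are orthogonal to $\al_i$. Set $Y=A*x_{a,i}*B*x_{b,i}*C$. Since $(\al_i,\varepsilon_i)=-1$, Lemma \ref{lemEF} and (\ref{eqLeib}) give
$$E_iX_w=Y,\qquad E_iX_{w^i}=qY,\qquad F_iY=X_{w^i}+q^{-1}X_w.$$
This agrees with (\ref{eqTheta}) both for $w$ and for $w^i$, which settles cases (b) and (c).

Next, the factors of $X_{w_0}$ have pairwise orthogonal weights, and they commute by Lemma \ref{lemNest}. By (\ref{eqBar}), $X_{w_0}$ is bar-invariant. Every $w\ne w_0$ is in case (c) for some $i$, and then $m_w=(\Theta_i-q^{-1})m_{w^i}$. By induction on $\ell(w)$, the element $m_{w_0}$ generates $\cM$ under the operators $\Theta_i$. It follows that $\iota$ intertwines the involution of $\cM$ with the bar involution. Thus $\iota(c_y)$ is bar-invariant, and we conclude by (\ref{eqC}) and (S3).
\end{proof}

\subsection{Proof of Theorem \ref{thmC} for $\bH$.}
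Let $\xi_{ab}$ be the specialization of $x_{ab}$ at $q=1$. By (S3), the $\xi_{ab}$ with $a<b$ are algebraically independent. The constructions of \ref{subSh} in a given weight depend only on the subdiagram supporting that weight. Hence for $h\ge m$ we have $\cA_{D_m}\subset\cA_{D_h}$, compatibly with the $\xi_{ab}$, and $\bB_{D_m}^*=\bB_{D_h}^*\cap\cA_{D_m}$. Define the ring homomorphism
$$\Psi_I:\cR_I\ra\cA_{D_m},\qquad[\delta_{ij}]\mapsto\xi_{ij}.$$
It is injective and satisfies (ii).

To prove (i), let $\pi$ be an irreducible representation of $G_r$ with support in $I$. Its infinitesimal character is $\mu=(a_{t(j)})_{j\in J}$ for a non-decreasing map $t:J\ra\{1,\ldots,m\}$. By Lemma \ref{lemTr}, $[\pi]=L_y(\mu)$ for some $y\in\cF$. Therefore
\begin{equation}\label{eqPsi}
\Psi_I[\pi]=\sum_w(-1)^{\ell(y)-\ell(w)}P_{w,y}(1)\prod_{j<w(j)}\xi_{t(j),t(w(j))}.
\end{equation}

Take $h=m+2r$, and start from the element $\iota(c_y)\in\bB_q^*\cap\cP$ of Proposition \ref{propReg}. For $j=m+1,\ldots,m+2r$, in this order, apply successively
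$$E_{j-1},\ E_{j-2},\ \ldots,\ E_{t(j)}.$$
Since $t$ is non-decreasing, whenever $E_i$ is applied the coefficient of $\varepsilon_{i+1}$ in the current weight is exactly $1$. The weights of $\cP$ have non-negative coordinates, so $E_i^2$ kills the current element. By (S5), the element obtained after each step lies in $\bB_q^*\cup\{0\}$.

At $q=1$ the operator $E_i$ is a derivation. By Lemma \ref{lemEF}, it acts on a monomial in the $\xi_{ab}$ containing the index $i+1$ exactly once by replacing this index with $i$; recall that $\xi_{ii}=0$. So the whole sequence of operators replaces each index $j\in J$ with $t(j)$. By (\ref{eqC}), the final element specializes to the right-hand side of (\ref{eqPsi}). Thus $\Psi_I[\pi]\in\bB_{D_m}^*\cup\{0\}$. It is not zero, because $\Psi_I$ is injective. $\hfill\Box$

\end{document}
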